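\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{situation}[equation]{}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\mathbb}{\mathbf}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HDR}{\mathrm{H}_{\mathrm{DR}}}
\newcommand{\Hrig}{\mathrm{H}_{\mathrm{rig}}}
\DeclareMathOperator*{\colim}{colim}

\title[Twisted de Rham and rigid cohomology]{Twisted de~Rham cohomology and rigid cohomology via Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Li and Zhang identifying exponentially
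  twisted de~Rham cohomology with the rigid cohomology of a Dwork isocrystal.
  The proof is local along the boundary and comes down to summing a geometric
  series.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{situation}
  \textbf{Two cohomology theories attached to a function.}
  Consider a regular function \(f\) on a smooth variety \(X\).
  \begin{enumerate}[wide]
  \item In characteristic \(0\), it defines the connection
    \(\nabla_f=\dd+\dd f\) on \(\mathcal{O}_X\), with de~Rham cohomology
    \(\HDR^{\bullet}(X,\nabla_f)\).
  \item Over a perfect field of characteristic \(p>0\), it defines the
    overconvergent isocrystal \(f^{\ast}\mathcal{L}_{\pi}\). Here
    \(\pi^{p-1}=-p\), and \(\mathcal{L}_{\pi}\) is the Dwork isocrystal, given on
    the affine line with coordinate \(z\) by the connection
    \(\dd+\pi\,\dd z\). Over a finite field, the rigid cohomology of
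    \(f^{\ast}\mathcal{L}_{\pi}\) governs the exponential sums of
    \(f\)~\cite{berthelot}.
  \end{enumerate}
\end{situation}

Li and Zhang~\cite{li-zhang} proved that the two theories agree under reduction
modulo a good prime. The purpose of this note is to give a simpler proof of their
theorem. Its generic form uses the following data.
\begin{itemize}[wide]
\item \(R\) is a domain of characteristic \(0\), finitely generated over
  \(\mathbb{Z}\), with an embedding \(\sigma\colon R\to\mathbb{C}\).
\item \(X\) is a smooth \(R\)-scheme (separated and of finite type, like all our
  schemes), and \(f\) is a regular function on \(X\).
\item If \(\mathfrak{p}\subset R\) is a maximal ideal, with residue field
  \(\kappa(\mathfrak{p})\) of characteristic \(p\), then
  \(K_{\mathfrak{p}}=W(\kappa(\mathfrak{p}))[1/p](\zeta_p)\). This field contains
  \(\pi\).
\end{itemize}

\begin{theorem}[{\cite[Theorem~0.2]{li-zhang}}]\label{theorem:generic}
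  For all closed points \(\mathfrak{p}\) of some dense open subset of
  \(\operatorname{Spec}R\), and for all \(q\),
  \[
    \dim_{K_{\mathfrak{p}}}
    \Hrig^{q}(X_{\kappa(\mathfrak{p})}/K_{\mathfrak{p}},f^{\ast}\mathcal{L}_{\pi})
    =\dim_{\mathbb{C}}\HDR^{q}(X\otimes_{R,\sigma}\mathbb{C},\nabla_f).
  \]
\end{theorem}

The precise form is Theorem~\ref{theorem:main} below. It says that the natural
maps from algebraic to rigid analytic to rigid cohomology are isomorphisms, once
\((X,f)\) has a normal crossings compactification with good reduction and the pole
orders of \(f\) are prime to \(p\). This is \cite[Theorem~3.15]{li-zhang}, except
that their additional condition \((\ast)\) on the critical values of \(f\) is not
needed.

\begin{situation}
  \textbf{Earlier proofs.}
  \begin{enumerate}[wide,label=(\alph*)]
  \item \emph{Without twist.} The comparison of algebraic and rigid analytic
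    de~Rham cohomology is due to Kiehl~\cite{kiehl-dr}, following the method of
    Hodge and Atiyah~\cite{hodge-atiyah}. Comparisons between logarithmic and
    rigid cohomology were proved by
    Baldassarri--Chiarellotto~\cite{baldassarri-chiarellotto} and, with
    overconvergent coefficients, by
    Caro--Tsuzuki~\cite[Theorem~1.1.1]{caro-tsuzuki}. These results concern
    divisors along which the connection has logarithmic poles, so they do not
    apply along the poles of \(f\).
  \item \emph{With twist.} Robba~\cite{robba} treated open subsets of
    \(\mathbb{P}^1\). For tori, see Adolphson--Sperber~\cite{adolphson-sperber}
    and P.~Li~\cite{peigen-li}. Andr\'e and
    Baldassarri~\cite{andre-baldassarri} compared algebraic and rigid analytic
    cohomology for irregular connections defined over number fields.

    The only proof of the general theorem that we know of is that
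    of~\cite{li-zhang}, which takes direct images to the affine line. It uses the
    regularity, the exponents and the overconvergence of the Gauss--Manin
    connection, the Christol--Mebkhout theorem, and the index theorems of Robba,
    Malgrange and Clark. A Gysin spectral sequence then handles non-proper \(f\),
    and the comparison with Betti cohomology is used to replace \(\pi f\) by
    \(f\).
  \end{enumerate}
\end{situation}

\begin{situation}
  \textbf{About the proof.}
  We use none of the tools just listed. We remove from the compactification a tube
  around each boundary component in turn, and check that the cohomology does not
  change. Locally the tube is a product with a disk, with coordinate \(x\), and
  the check concerns one operator on Laurent series in \(x\). Along a pole of
  order \(m\) we can arrange that \(t=1/f\) is a monomial in \(x\), and the
  operator is \(t\,x\partial_x-m\pi\). Because \(p\nmid m\), the \(\nu\)-th power
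  of \(t\,x\partial_x\) is divisible by \(\nu!\,t^{\nu}\). The factorial offsets
  the denominator \(\pi^{\nu}\), so the geometric series for the inverse converges
  on the whole tube.

  The ingredients have well-known ancestors. Passing to a logarithmic complex and
  expanding in Laurent series is the method of the works in (a), and
  Lemma~\ref{lemma:no-pole} is their basic calculation. The complexes
  \(\mathcal{K}_e^{\bullet}\) below are of the kind used by Yu~\cite{yu}, after
  Deligne, to define the irregular Hodge filtration. Lemma~\ref{lemma:pole} is an
  explicit version, with parameters, of a principle familiar from~\cite{robba}
  and also used in~\cite{li-zhang}: a connection with small radius of convergence
  is acyclic on an annulus. Our contribution is to apply this principle on the
  compactification itself, where the connection has rank one, instead of applying
  it to a direct image.

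  Section~\ref{sec:laurent} contains the two lemmas, Section~\ref{sec:rigid} the
  proofs of the theorems, and Section~\ref{sec:examples} two short examples.
\end{situation}

\section{Two operators on Laurent series}\label{sec:laurent}

This section contains the two estimates on which the proof rests.

\begin{situation}\label{situation:notation}
  \textbf{Notation.}
  \begin{itemize}[wide]
  \item \(K\) is a complete discretely valued field of characteristic \(0\), with
    perfect residue field \(k\) of characteristic \(p>0\), containing an element
    \(\pi\) with \(\pi^{p-1}=-p\). Recall that \(|\nu!|^{1/\nu}\to|\pi|\) as
    \(\nu\to\infty\), and that \(\exp(z)\) converges for \(|z|<|\pi|\). The radii
    of all our rigid spaces are taken in \(|p|^{\mathbb{Q}}\).
  \item \(c\) is an element of \(K^{\times}\). Only \(c=1\) is needed for
    Theorem~\ref{theorem:main}.
  \item \(Y=\operatorname{Sp}B\) is a reduced affinoid, and \(B\) carries the
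    supremum norm. For \(0<a<b<1\), let \(\mathbb{D}\) be the disk \(|x|\le b\) and
    \(\Delta\) the annulus \(a<|x|\le b\). Put
    \[
      \mathcal{A}^{+}=\mathcal{O}(Y\times\mathbb{D}),\qquad
      \mathcal{A}=\mathcal{O}(Y\times\Delta),\qquad
      \theta=x\,\partial/\partial x .
    \]
    Thus \(\mathcal{A}\) consists of the series \(v=\sum_{j\in\mathbb{Z}}v_jx^j\),
    \(v_j\in B\), such that \(|v_j|\rho^j\to0\) as \(j\to\pm\infty\) for every
    \(a<\rho\le b\). It is complete for the family of norms
    \(|v|_{\rho}=\max_j|v_j|\rho^j\). For an integer \(\ell\ge0\), the subspace
    \(x^{-\ell}\mathcal{A}^{+}\) is complete for \(|\cdot|_b\).
  \end{itemize}
\end{situation}

\begin{lemma}\label{lemma:pole}
  Let \(t=\beta x^m\), where \(\beta\in B\), \(|\beta|\le1\), and \(m\ge1\) is prime
  to \(p\). If \(b<|c|\), then \(t\theta-mc\pi\) is bijective on \(\mathcal{A}\) and
  on \(x^{-\ell}\mathcal{A}^{+}\), hence also on
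  \(\mathcal{A}/x^{-\ell}\mathcal{A}^{+}\).
\end{lemma}

\begin{proof}
  We invert \(1-T\), where \(T=t\theta/(mc\pi)\). This operator is \(B\)-linear and
  continuous, and \(\theta(t^{\nu}x^j)=(j+m\nu)t^{\nu}x^j\). By induction,
  \[
    T^{\nu}(x^j)
    =\frac{j}{m}\Bigl(\frac{j}{m}+1\Bigr)\cdots\Bigl(\frac{j}{m}+\nu-1\Bigr)
    \frac{t^{\nu}x^j}{(c\pi)^{\nu}}
    =\nu!\binom{j/m+\nu-1}{\nu}\frac{t^{\nu}x^j}{(c\pi)^{\nu}}.
  \]
  The binomial coefficient lies in \(\mathbb{Z}_p\), because \(j/m\) does. Hence,
  for \(a<\rho\le b\),
  \[
    |T^{\nu}v|_{\rho}\le
    \frac{|\nu!|}{|\pi|^{\nu}}\Bigl(\frac{b}{|c|}\Bigr)^{\nu}|v|_{\rho}.
  \]
  The \(\nu\)-th root of the constant tends to \(b/|c|<1\). So \(\sum T^{\nu}\)
  converges on both spaces, and it is inverse to \(1-T\).
\end{proof}

\begin{lemma}\label{lemma:no-pole}
  Let \(g\in\mathcal{A}^{+}\) have constant term \(g_0\in B\). If
  \(|c|\,|g-g_0|_b<1\), then \(\theta+c\pi\theta(g)\) is bijective on
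  \(\mathcal{A}/x^{-\ell}\mathcal{A}^{+}\).
\end{lemma}

\begin{proof}
  The series \(\varepsilon=\exp(c\pi(g-g_0))\) converges to a unit of
  \(\mathcal{A}^{+}\), and
  \(\theta+c\pi\theta(g)=\varepsilon^{-1}\circ\theta\circ\varepsilon\). So it is
  enough to treat \(\theta\). The quotient consists of the series
  \(\sum_{j<-\ell}v_jx^j\) with \(|v_j|\rho^j\to0\) for all \(\rho>a\), and
  \(\theta\) multiplies \(v_j\) by \(j\neq0\). Division by \(j\) preserves this
  condition, since \(|1/j|\le -j\) and the inequality \(\rho>a\) is strict.
\end{proof}

\section{Comparison with rigid cohomology}\label{sec:rigid}

We keep the field \(K\) of Paragraph~\ref{situation:notation}. A Gothic letter
denotes an \(\mathcal{O}_K\)-scheme, the corresponding Roman letter its generic
fiber, and a subscript \(0\) its special fiber.

\begin{situation}\label{situation:setup}
  \textbf{Hypotheses.}
  Let \(\overline{\mathfrak{X}}\) be smooth and proper over \(\mathcal{O}_K\), let
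  \(\mathfrak{D}=\sum_i\mathfrak{D}_i\) be a relative strict normal crossings
  divisor on it, and put
  \(\mathfrak{X}=\overline{\mathfrak{X}}\smallsetminus\mathfrak{D}\). Let
  \(f\colon\overline{\mathfrak{X}}\to\mathbb{P}^1_{\mathcal{O}_K}\) be a morphism
  such that
  \[
    \mathfrak{P}:=f^{\ast}(\infty)=\sum_i m_i\mathfrak{D}_i,
    \qquad\text{each \(m_i\) being either zero or prime to \(p\).}
  \]
  We call \(\mathfrak{D}_i\) \emph{polar} if \(m_i>0\), and we number the components
  so that the polar ones come first. Put \(N=\sum m_i\).
\end{situation}

\begin{situation}\label{situation:tubes}
  \textbf{Charts and tubes.}
  A \emph{chart} is an affine open
  \(\mathfrak{U}=\operatorname{Spec}A\subset\overline{\mathfrak{X}}\) with \'etale
  coordinates \(x_1,\dots,x_n\), on which each \(\mathfrak{D}_i\) has an equation
  \(h_i\) that is either \(1\) or a coordinate, no coordinate being used twice.
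  Finitely many charts cover \(\overline{\mathfrak{X}}\), and their intersections
  are again charts. On a chart,
  \begin{equation}\label{eq:f}
    f=u\Big/\prod_i h_i^{m_i},
    \qquad\text{where \(u\in A\) is invertible along \(\mathfrak{P}\).}
  \end{equation}

  By properness, the tubes \(\tube{U_0}\) of the charts cover
  \(\overline{X}^{\an}\). The functions \(|h_i|\) on these tubes glue to a function
  \(\delta_i\colon\overline{X}^{\an}\to[0,1]\). The space \(X^{\an}\) is the locus
  where all \(\delta_i>0\), and \(\tube{X_0}\) is the locus where all
  \(\delta_i=1\). For \(0<r,s<1\), define the admissible open set
  \[
    V(r,s)=\{\delta_i>r\text{ if }m_i>0,\quad\delta_i>s\text{ if }m_i=0\}
    \subset X^{\an}.
  \]
  By~\eqref{eq:f}, \(|f|\le r^{-N}\) on \(V(r,s)\).
\end{situation}

\begin{situation}\label{situation:facts}
  \textbf{Foundations.}
  We use the following standard facts of rigid geometry.
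  \begin{enumerate}[wide,label=(\alph*)]
  \item A coherent sheaf on a proper \(K\)-scheme has the same cohomology as its
    analytification (GAGA,~\cite{kopf}).
  \item Coherent sheaves have no higher cohomology on affinoid or quasi-Stein
    spaces, such as \(Y\times\mathbb{D}\) and \(Y\times\Delta\)
    (Theorem~B,~\cite{kiehl-b}).
  \item The tube of a closed subscheme of the special fiber is the generic fiber
    of the formal completion along that subscheme~\cite[Lemma~7.2.5]{de-jong}.
  \end{enumerate}
  We also recall how rigid cohomology is computed~\cite{le-stum}. The sets
  \(V^{\eta}=\{\delta_i\ge\eta\text{ for all }i\}\), \(0<\eta<1\), form a
  fundamental system of strict neighborhoods of \(\tube{X_0}\), and
  \(\Hrig^{q}(X_0/K,f^{\ast}\mathcal{L}_{\pi})\) is the hypercohomology on
  \(\overline{X}^{\an}\) of the colimit of the direct images of the complexes
  \((\Omega^{\bullet}_{V^{\eta}},\nabla_{\pi f})\). The inclusions of the
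  \(V^{\eta}\) are affinoid morphisms, and \(\overline{X}^{\an}\) is quasi-compact
  and separated. Therefore
  \begin{equation}\label{eq:rigid}
    \Hrig^{q}(X_0/K,f^{\ast}\mathcal{L}_{\pi})
    =\colim_{\eta\to1^{-}}\HDR^{q}(V^{\eta},\nabla_{\pi f}).
  \end{equation}
\end{situation}

\begin{proposition}\label{proposition:restriction}
  Let \(c\in K^{\times}\) and \(0<r,s<1\) satisfy \(r<|c|\) and \(|c|s<r^N\). Then
  for every \(q\) the natural map
  \[
    \HDR^{q}(X,\nabla_{c\pi f})\to\HDR^{q}(V(r,s),\nabla_{c\pi f})
  \]
  is an isomorphism.
\end{proposition}

\begin{proof}
  \emph{Step 1: Bounding the poles.}
  For \(e\ge0\), put
  \[
    \mathcal{K}_e^{q}=\Omega^{q}_{\overline{X}}(\log D)(eD+qP).
  \]
  Since \(\dd f\) is a section of \(\Omega^1_{\overline{X}}(\log D)(P)\), these
  coherent sheaves form a complex under \(\nabla=\nabla_{c\pi f}\). The union of
  these complexes is the direct image of \((\Omega_X^{\bullet},\nabla)\) under the
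  affine morphism \(X\to\overline{X}\). So
  \(\HDR^{q}(X,\nabla)=\colim_e\mathrm{H}^{q}(\overline{X},\mathcal{K}_e^{\bullet})\).
  By GAGA, it suffices to fix \(e\), write \(\mathcal{K}\) for the analytification
  of \(\mathcal{K}_e^{\bullet}\), and prove that
  \begin{equation}\label{eq:goal}
    R\Gamma(\overline{X}^{\an},\mathcal{K})\to R\Gamma(V(r,s),\mathcal{K})
  \end{equation}
  is an isomorphism.

  \smallskip\noindent
  \emph{Step 2: Removing one tube.}
  We impose the inequalities defining \(V(r,s)\) one at a time, in order. Let
  \(W\subset\overline{X}^{\an}\) be defined by those of index less than \(i\), and
  let the next one be \(\delta_i>a\). Choose \(b\in(a,1)\) so close to \(a\) that
  \(b<|c|\) if \(\mathfrak{D}_i\) is polar, and \(|c|b<r^N\) if it is not. Call an
  admissible open set \(S\) \emph{good} if
  \[
    R\Gamma(S,\mathcal{K})\to R\Gamma(S\cap\{\delta_i>a\},\mathcal{K})
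  \]
  is an isomorphism. We must show that \(W\) is good.

  By the \v{C}ech spectral sequence, a set is good if it has an admissible cover
  all of whose finite intersections are good. Subsets of \(\{\delta_i>a\}\) are
  trivially good. Using the cover by \(\{\delta_i\ge b\}\) and
  \(\{\delta_i\le b\}\), and then the cover by charts, we are reduced to
  \[
    S=W\cap\{\delta_i\le b\}\cap\tube{U_0}
  \]
  for a chart \(\mathfrak{U}=\operatorname{Spec}A\). If \(h_i=1\) this set is empty,
  so we may assume \(h_i=x_1\).

  \smallskip\noindent
  \emph{Step 3: Coordinates on the tube.}
  Let \(C\) be the \(p\)-adic completion of \(A/x_1A\), and let
  \(Z=\operatorname{Sp}C[1/p]\). As the coordinates are \'etale, \(A\to C\) lifts to
  a map \(A\to C[\![x_1]\!]\) respecting \(x_1,\dots,x_n\), and this map identifies
  \(C[\![x_1]\!]\) with the \((p,x_1)\)-adic completion of \(A\). By
  (\ref{situation:facts}c), the locus \(\delta_i<1\) in \(\tube{U_0}\) is the product
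  of \(Z\) with the open unit disk. The \(h_j\) with \(j\ne i\) are functions on
  \(Z\).

  If \(\mathfrak{D}_i\) is not polar, put \(x=x_1\). If it is polar, put \(m=m_i\).
  Then \(u\) is a unit of \(C[\![x_1]\!]\), so~\eqref{eq:f} gives
  \(1/f=\beta x_1^m(1+x_1w)\) with \(\beta\in C\) and \(w\in C[\![x_1]\!]\). Since
  \(p\nmid m\), the binomial series defines
  \(x=x_1(1+x_1w)^{1/m}\in C[\![x_1]\!]\). We have \(C[\![x]\!]=C[\![x_1]\!]\) and
  \(|x|=|x_1|\), so \(x\) can serve as the coordinate on the disk, and now
  \(1/f=\beta x^m\).

  In both cases \(S=Z'\times\mathbb{D}\), where \(Z'\subset Z\) is defined by the
  inequalities of index less than \(i\). Take an admissible affinoid cover of
  \(Z'\); its finite intersections are affinoid. It remains to show that
  \(Y\times\mathbb{D}\) is good for each affinoid open
  \(Y=\operatorname{Sp}B\subset Z'\). By Theorem~B, this means that the complex
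  \[
    Q=\Gamma(Y\times\Delta,\mathcal{K})\big/\Gamma(Y\times\mathbb{D},\mathcal{K})
  \]
  is acyclic.

  \smallskip\noindent
  \emph{Step 4: The local calculation.}
  On \(Y\times\mathbb{D}\), the sheaf \(\Omega^1(\log D)\) has the basis
  \(\dd x/x,\omega_2,\dots,\omega_n\), where \(\omega_j=\dd x_j/x_j\) if \(x_j\) is
  one of the equations of the components, and \(\omega_j=\dd x_j\) otherwise. Write
  each form as \(\alpha+\frac{\dd x}{x}\wedge\alpha'\), with \(\alpha\) and
  \(\alpha'\) involving only the \(\omega_j\). Then
  \[
    \nabla\Bigl(\alpha+\frac{\dd x}{x}\wedge\alpha'\Bigr)
    =\nabla_Y\alpha+\frac{\dd x}{x}\wedge(L\alpha-\nabla_Y\alpha'),
    \qquad L=\theta+c\pi\theta(f).
  \]
  Here \(\nabla_Y\) is the part of \(\nabla\) in the direction of \(Y\), and \(L\) acts
  on coefficients. Thus \(Q\) is a shift of the cone of \(L\), viewed as a map from
  the complex of the \(\alpha\)'s to that of the \(\alpha'\)'s. We check that \(L\)
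  is bijective in each degree \(q\).

  Put \(t=1/f=\beta x^m\) if \(\mathfrak{D}_i\) is polar. Otherwise put \(t=1\); in
  this case \(P\) does not meet \(Y\times\mathbb{D}\), because the polar tubes were
  removed first. Either way, \(t\) is an equation of \(P\) on \(Y\times\mathbb{D}\),
  and \(eD+qP\) has an equation \(\gamma x^{\ell}\) with \(\ell\ge0\) and
  \(\gamma\in B\) a non-zero-divisor. The coefficients of a \(q\)-form \(\alpha\)
  range over \(\gamma^{-1}\mathcal{A}/\gamma^{-1}x^{-\ell}\mathcal{A}^{+}\). Those
  of a \(q\)-form \(\alpha'\) range over the same quotient with \(\gamma\) replaced by
  \(t\gamma\), since \(\frac{\dd x}{x}\wedge\alpha'\) has degree \(q+1\). As \(L\)
  commutes with \(\gamma\), what we need is that \(tL\) be bijective on
  \(\mathcal{A}/x^{-\ell}\mathcal{A}^{+}\).
  \begin{itemize}[wide]
  \item If \(\mathfrak{D}_i\) is polar, then \(\theta(f)=-mf\), so
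    \(tL=t\theta-mc\pi\). Since \(\beta\in C\), we have \(|\beta|\le1\), and
    Lemma~\ref{lemma:pole} applies.
  \item If it is not, the denominator in~\eqref{eq:f} is a function on \(Y\) of
    absolute value at least \(r^N\), and \(u\in C[\![x]\!]\). So
    \(f\in\mathcal{A}^{+}\), and its constant term \(f_0\) satisfies
    \(|f-f_0|_b\le br^{-N}<|c|^{-1}\). Lemma~\ref{lemma:no-pole} applies with
    \(g=f\).\qedhere
  \end{itemize}
\end{proof}

\begin{theorem}\label{theorem:main}
  Under the hypotheses of Paragraph~\ref{situation:setup}, analytification and
  restriction give isomorphisms
  \[
    \HDR^{q}(X,\nabla_{\pi f})\xrightarrow{\ \sim\ }
    \HDR^{q}(X^{\an},\nabla_{\pi f})\xrightarrow{\ \sim\ }
    \Hrig^{q}(X_0/K,f^{\ast}\mathcal{L}_{\pi})
  \]
  for all \(q\).
\end{theorem}

\begin{proof}
  Put \(V_r=V(r,r^{N+1})\). By Proposition~\ref{proposition:restriction} with
  \(c=1\), the map \(\HDR^{q}(X,\nabla_{\pi f})\to\HDR^{q}(V_r,\nabla_{\pi f})\) is
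  an isomorphism for every \(0<r<1\). In particular, so are the restriction maps
  between the groups \(\HDR^{q}(V_r,\nabla_{\pi f})\).

  As \(r\to0\), the \(V_r\) form an increasing admissible cover of \(X^{\an}\). The
  \(\lim^1\) term in the Milnor sequence vanishes, so
  \(\HDR^{q}(X^{\an},\nabla_{\pi f})=\lim_r\HDR^{q}(V_r,\nabla_{\pi f})\). Hence
  the first arrow is an isomorphism. As \(r\to1\), the \(V_r\) and the \(V^{\eta}\)
  are cofinal in each other. By~\eqref{eq:rigid}, the composite of the two arrows
  is an isomorphism too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:generic}]
  Let \(F\) be the fraction field of \(R\). Compactify \(X_F\)~\cite{nagata}, take
  the closure of the graph of \(f\), and resolve singularities~\cite{hironaka}.
  This gives a smooth compactification of \(X_F\), with strict normal crossings
  boundary, on which \(f\) extends to a morphism to \(\mathbb{P}^1\). After
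  inverting a nonzero element of \(R\), we may assume that:
  \begin{itemize}[wide]
  \item these data extend to a smooth proper compactification of \(X\) over \(R\),
    with relative strict normal crossings boundary \(\sum\mathfrak{D}_i\) and
    \(f^{\ast}(\infty)=\sum m_i\mathfrak{D}_i\);
  \item the nonzero \(m_i\) are invertible in \(R\);
  \item \(R\) is \'etale over a polynomial ring \(\mathbb{Z}[T_1,\dots,T_d]\).
  \end{itemize}

  Let \(\mathfrak{p}\) be a maximal ideal. Residue classes in
  \(W(\kappa(\mathfrak{p}))\) are uncountable, so the images of the \(T_j\) in
  \(\kappa(\mathfrak{p})\) have lifts that are algebraically independent over
  \(\mathbb{Q}\). By \'etaleness, these lifts extend to a homomorphism
  \(R\to W(\kappa(\mathfrak{p}))\) lifting \(R\to\kappa(\mathfrak{p})\). It is
  injective on \(\mathbb{Z}[T_1,\dots,T_d]\), and hence on the domain \(R\), which
  is algebraic over that ring. So \(F\) embeds in \(K=K_{\mathfrak{p}}\), and base
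  change to \(\mathcal{O}_K\) puts us in the setting of
  Paragraph~\ref{situation:setup}. Theorem~\ref{theorem:main} and
  Lemma~\ref{lemma:scaling} below give
  \[
    \dim_K\Hrig^{q}(X_{\kappa(\mathfrak{p})}/K,f^{\ast}\mathcal{L}_{\pi})
    =\dim_K\HDR^{q}(X_K,\nabla_{\pi f})
    =\dim_K\HDR^{q}(X_K,\nabla_{f}).
  \]
  Algebraic de~Rham cohomology commutes with the field extensions \(F\to K\) and
  \(F\to\mathbb{C}\), and the theorem follows.
\end{proof}

\begin{lemma}\label{lemma:scaling}
  Under the hypotheses of Paragraph~\ref{situation:setup}, the dimension of
  \(\HDR^{q}(X,\nabla_{c\pi f})\) does not depend on \(c\in K^{\times}\).
\end{lemma}

\begin{proof}
  Given \(c\), choose \(r,s\) as in Proposition~\ref{proposition:restriction}. If
  \(|c'-c|<\min(|c|,r^N)\), the same \(r,s\) work for \(c'\). Moreover
  \(\exp((c'-c)\pi f)\) converges on \(V(r,s)\), where it gives an isomorphism
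  between \(\nabla_{c'\pi f}\) and \(\nabla_{c\pi f}\). So the dimension is a
  locally constant function of \(c\).

  Now \(X\) and \(\pi f\) are defined over a countable subfield \(F_0\subset K\). All
  \(c\) transcendental over \(F_0\) give the same dimension, namely that obtained
  over \(F_0(c)\) with \(c\) an indeterminate. Such \(c\) are dense in \(K\), so the
  function is constant.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Curves]
  The isomorphism~\eqref{eq:goal} with \(e=0\) shows that the rigid cohomology in
  Theorem~\ref{theorem:main} is the hypercohomology of
  \(\mathcal{K}_0^{\bullet}\) on \(\overline{X}\). In particular it is finite
  dimensional. If \(\overline{X}\) is a geometrically connected curve of genus
  \(g\), this complex is \(\mathcal{O}\to\Omega^1(D+P)\). Riemann--Roch gives the
  familiar Euler characteristic \(2-2g-\deg D-\deg P\).
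\end{example}

\begin{example}[A pole of order \(p\)]
  The condition on the \(m_i\) cannot be dropped. Take
  \(\mathfrak{X}=\mathbb{A}^1\), with coordinate \(z\), and \(f=z^p\). Then
  \(\HDR^1(X,\nabla_{\pi f})\) has dimension \(p-1\). On the other hand, Dwork's
  overconvergent unit \(\exp(\pi(z-z^p))\) identifies
  \(f^{\ast}\mathcal{L}_{\pi}\) with \(\mathcal{L}_{\pi}\). The rigid cohomology of
  the latter vanishes, by Theorem~\ref{theorem:main} for the function \(z\).
\end{example}

\end{document}
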